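\documentclass[12pt]{amsart}
\usepackage{geometry,amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Fg}{\mathfrak g}
\newcommand{\Fh}{\mathfrak h}
\newcommand{\Fl}{\mathfrak l}
\newcommand{\Fm}{\mathfrak m}
\newcommand{\Fn}{\mathfrak n}
\newcommand{\Fp}{\mathfrak p}
\newcommand{\Fs}{\mathfrak s}
\newcommand{\Fu}{\mathfrak u}
\newcommand{\Fv}{\mathfrak v}
\newcommand{\CA}{\mathcal A}
\newcommand{\CB}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\CL}{\mathcal L}
\newcommand{\CO}{\mathcal O}
\newcommand{\CR}{\mathcal R}
\newcommand{\CS}{\mathcal S}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Temp}{\mathrm{Temp}}
\newcommand{\Ad}{\mathrm{Ad}}
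\newcommand{\vol}{\mathrm{vol}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\geom}{\mathrm{geom}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\newcommand{\ud}{\,\mathrm d}

\begin{document}

\title[A Kirillov formula for branching laws]{A Kirillov Formula for the Branching Laws of $p$-adic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H\subset G$ be reductive groups over a $p$-adic field and let $\pi$ be a tempered representation of $G$. We integrate the multiplicity $\dim\Hom_H(\pi,\sigma)$ against the Plancherel measure over the tempered $\sigma$ of bounded depth. We prove that the result is given exactly by volumes of quotients by $H$ of coadjoint orbits of $G$. The pair need not be spherical, and $p$ is arbitrary. When the multiplicities are finite, this gives a Weyl law with no error term. For the Gan-Gross-Prasad triples of special orthogonal groups, the constant term of the Weyl law computes the coefficient of a hook nilpotent orbit in the local character expansion of $\pi$, whether or not this orbit is maximal.
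\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The spherical harmonics of degree $l$ restrict to $\SO_2(\mathbb R)$ as a sum of $2l+1$ characters. The same number is the symplectic area of the sphere which the orbit method attaches to them. By a theorem of Archimedes this area is spread uniformly along the axis of rotation, just as the weights are. Heckman (\cite{Hec}) and Guillemin and Sternberg (\cite{GS}) showed that the branching laws of all compact Lie groups are governed by coadjoint orbits in this way.

For noncompact groups, the best understood branching laws are those of Gan, Gross and Prasad (\cite{GGP}). For $p$-adic special orthogonal groups, their conjecture was proved by Waldspurger (\cite{W10}, \cite{W12a}, \cite{W12b}) and by M\oe glin and Waldspurger (\cite{MW12}). The main tool is a formula for the multiplicity in terms of germs of characters. Beuzart-Plessis (\cite{BP}) proved such a formula for unitary groups and Luo (\cite{Luo}) for real special orthogonal groups. The real orthogonal case was completed in \cite{CL} and \cite{Che}. Wan (\cite{Wan}) has proposed a formula of the same kind for spherical varieties.

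All of this concerns spherical pairs. Most branching problems are not spherical. Two examples are restriction from $\SO_{n+2}$ to $\SO_n$ and tensor products in higher rank, where multiplicities can be infinite. For real groups the orbit method still gives exact formulas for certain admissible restrictions (\cite{DV}, \cite{Par}) and asymptotic information in other cases (\cite{HO}, \cite{NV}). We know of no exact formula for a general pair of $p$-adic groups. The goal of this paper is to prove one, and to draw its consequences for the Gan-Gross-Prasad triples.

Let $F$ be a finite extension of $\mathbb Q_p$, with uniformizer $\varpi$ and residue field of order $q$. Let $H\subset G$ be connected reductive groups over $F$. We assume throughout that
\begin{equation}\label{eq:E}
\text{$H$ contains no normal subgroup of $G$ of positive dimension.}
\end{equation}
For irreducible tempered representations $\pi$ of $G$ and $\sigma$ of $H$, set
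$$m(\pi,\sigma)=\dim\Hom_H(\pi,\sigma)\in\{0,1,2,\dots,\infty\}.$$

We filter this multiplicity by levels. Write $\Fg=\Fh\oplus\Fm$ with $\Fm$ stable under $H$. A point $y$ of the building $\CB$ of $H$ defines the Moy-Prasad lattices $\Fh_{y,s+}$ and similar lattices $\Fm_{y,r+}$ (Section~\ref{sec:lattices}). For large integers $r\geq s$ put
$$L_y(s,r)=\Fh_{y,s+}\oplus\Fm_{y,r+},\qquad \pi_{s,r}=\sum_{y\in\CB}\pi^{\exp L_y(s,r)}.$$
Let $m_{s,r}(\pi,\sigma)$ be the dimension of the space of restrictions to $\pi_{s,r}$ of the elements of $\Hom_H(\pi,\sigma)$. Let $\Temp_s(H)$ be the set of tempered $\sigma$ of depth at most $s$, by which we mean that $\exp\Fh_{y,s+}$ fixes a nonzero vector of $\sigma$ for some $y$. For such $\sigma$, the number $m_{s,r}(\pi,\sigma)$ is finite and increases to $m(\pi,\sigma)$ as $r\to\infty$.

A coadjoint orbit $\CO\subset\Fg^*$ has a parallel filtration. Put $\Fh^*_{y,-s}=(\Fh_{y,s+})^\perp$ and $\Fh^*_{-s}=\bigcup_y\Fh^*_{y,-s}$. As $r\to\infty$, the sets
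$$\CO_{s,r}=\CO\cap\bigcup_{y\in\CB}L_y(s,r)^\perp\quad\text{increase to}\quad \CO_s=\{\xi\in\CO:\ \xi|_\Fh\in\Fh^*_{-s}\}.$$
Let $\mu_\CO$ be the Liouville measure. If $\CO$ is regular, then $H$ acts properly on almost all of $\CO$, and $\mu_\CO$ induces a measure on $\CO/H$.

A \emph{Kirillov measure} for $\pi$ on a neighborhood $\omega$ of $0$ in $\Fg$ is a finite sum $\nu=\sum a_\CO\mu_\CO$ such that the character of $\pi$ satisfies $\theta_\pi\circ\exp=\widehat\nu$ on $\omega$. The local character expansion gives one, namely $\sum c_\CO(\pi)\mu_\CO$ with $\CO$ nilpotent. Since the Shalika germs are linearly independent, every $\pi$ also has one whose orbits are regular semisimple (\cite{HC}).

Finally, let $\Phi$ be a locally constant function on $(\Fh^*/\!/H)(F)$, viewed as a function on $\Fh^*$. For $s$ large, $\Phi$ takes a well-defined value $\Phi_s(\sigma)$ on the rescaled leading term of each $\sigma\in\Temp_s(H)$ (Lemma~\ref{lem:Phi}). If $\Phi=1$ then $\Phi_s=1$. Let $\mu$ be the Plancherel measure of $H$.

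\begin{thm}[Section~\ref{sec:geom}]\label{thm:main}
Let $\pi$ be tempered, and let $\sum a_\CO\mu_\CO$ be a Kirillov measure for $\pi$ on $\omega$ whose orbits are regular. There is $s_0$, depending on $\omega$ and $\Phi$ but not otherwise on $\pi$, such that for all $r\geq s\geq s_0$
$$\int_{\Temp_s(H)}\Phi_s(\sigma)\,m_{s,r}(\pi,\sigma)\ud\mu(\sigma)=\sum_\CO a_\CO\int_{\CO_{s,r}/H}\Phi(\varpi^s\xi|_\Fh)\ud\xi .$$
\end{thm}

Many supercuspidal representations have a Kirillov measure with a single orbit (\cite{Mur}). For these the theorem takes the following form.

\begin{cor}\label{cor:single}
Suppose that $\theta_\pi\circ\exp=a\,\widehat\mu_\CO$ on $\omega$, with $\CO$ regular and $a>0$. Then for $s\geq s_0(\omega)$ we have, in $[0,\infty]$,
$$\int_{\Temp_s(H)}m(\pi,\sigma)\ud\mu(\sigma)=a\,\vol(\CO_s/H).$$
\end{cor}

For a general $\pi$, write $N_\pi(s)$ for the integral on the left. Let $\chi_H\ud h$ be Serre's Euler-Poincar\'e measure. The constant $\chi_H$ is nonzero if $H$ has compact center (\cite[\S3]{Ser}).

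\begin{thm}[Section~\ref{sec:geom}]\label{thm:weyl}
Let $\pi$ be tempered, with $m(\pi,\sigma)<\infty$ for all tempered $\sigma$. There is a polynomial $P_\pi$ of degree at most $d=(\dim G-\rk G)/2$ such that $N_\pi(s)=P_\pi(q^s)$ for all large even $s$. Moreover:
\begin{enumerate}
\item The coefficient of degree $d$ is $\sum c_\CO(\pi)\vol(\CO_0/H)$, summed over the regular nilpotent $\CO$ with $c_\CO(\pi)\ne0$. It is nonzero if and only if $\pi$ is generic.
\item $P_\pi(0)=\chi_H\,c_{\{0\}}(\pi)$. If $G$ has compact center and $\pi$ is square-integrable, then $P_\pi(0)$ is $\chi_H/\chi_G$ times the formal degree of $\pi$.
\end{enumerate}
\end{thm}

Now let $W\subset V$ be quadratic spaces with $W^\perp$ split of dimension $2n+1$. A regular nilpotent element of $\mathfrak{so}(W^\perp)$ generates an orbit $\CO_W$ in $\mathfrak{so}(V)$ whose partition is the hook $(2n+1,1^{\dim W})$. Every rational orbit with such a partition arises in this way. Let $m_W(\pi,\sigma)\in\{0,1\}$ be the Gan-Gross-Prasad multiplicity.

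\begin{thm}[Section~\ref{sec:ggp}]\label{thm:ggp}
Assume that $\dim V\geq3$ and that $W$ is not a hyperbolic plane. There are constants $v_W(\CO)$, with $v_W(\CO_W)=\chi_{\SO(W)}\neq0$, such that for every tempered $\pi$ of $\SO(V)$ and all large even $s$
$$\mu\{\sigma\in\Temp_s(\SO(W)):m_W(\pi,\sigma)=1\}=\sum_{\overline\CO\supset\CO_W}c_\CO(\pi)\,v_W(\CO)\,q^{s(\dim\CO-\dim\CO_W)/2}.$$
In particular the left side is a polynomial in $q^s$ with constant term $\chi_{\SO(W)}\,c_{\CO_W}(\pi)$.
\end{thm}

Given the local Langlands correspondence, the condition $m_W(\pi,\sigma)=1$ is a condition on symplectic root numbers (\cite{W12b}). Hence the hook coefficients $c_{\CO_W}(\pi)$ are determined by root numbers and the Plancherel measure of $\SO(W)$. For $W=0$ this is Rodier's theorem (\cite{Rod}). For $\SO_2\subset\SO_3$ it is the count of missing characters familiar from \cite{Tun}. The theorem of M\oe glin and Waldspurger (\cite{MW87}, \cite{Var}) interprets $c_\CO(\pi)$ when $\CO$ is maximal in the wave front set, and Theorem~\ref{thm:ggp} needs no such hypothesis. Formulas for non-maximal coefficients of special classes of representations are given in \cite{Gur} and \cite{Spi}, and asymptotics for Plancherel masses of the group itself in \cite{LS}.

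These results have limits. The field is non-archimedean. The volume formula is an average over the $\sigma$ of bounded depth, and for an individual $\sigma$ we obtain only the character formula of Theorem~\ref{thm:trace}. We do not compute the coefficients of orbits other than hooks.

\medskip
\paragraph{\textbf{The proof}}
As in \cite{Luo}, we expand one distribution in two ways. Ours is an alternating sum $J_{s,r}(\Phi)$ of finitely many traces, indexed by the $H$-orbits of cells in $\CB$.

\subsubsection{Spectral expansion}
The alternating sum over $\CB$ of the projections onto the spaces $\pi^{\exp L_y(s,r)}$ is the identity on $\pi_{s,r}$. Identities of this type are due to Meyer and Solleveld (\cite{MS}), following Schneider and Stuhler (\cite{SS}), and were developed in \cite{BKV}. We use the building of the subgroup $H$ with compact open subgroups of $G$. Passing to coinvariants gives a Harish-Chandra Schwartz function on $H$ whose traces are the numbers $m_{s,r}(\pi,\sigma)$. The Plancherel formula then applies.

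\subsubsection{Geometric expansion}
By Howe's Kirillov theory (\cite{How}), each trace is the mass of a lattice in $\Fg^*$. A point $\xi$ is therefore counted with the Euler characteristic of $\{y:\xi\in L_y(s,r)^\perp\}$. For almost all $\xi$ this set is compact and convex, so the weight is $1$ or $0$.

\medskip
\paragraph{\textbf{Notation and conventions}}
\begin{itemize}
\item We use the same letter for an algebraic group and for its $F$-points. Representations are smooth. The trace of $\pi(f)$ is computed with a fixed Haar measure, and $\mu$ is dual to the Haar measure $\ud h$ of $H$.
\item $\psi$ is an additive character of $F$ with conductor the maximal ideal. For a lattice $L$, put $L^\perp=\{\xi:\psi(\xi(L))=1\}$.
\item $\widehat\nu(X)=\int\psi(\xi(X))\ud\nu(\xi)$, as a generalized function. The measure $\mu_\CO$ is self-dual on each tangent space for $\psi$ composed with the Kirillov-Kostant form.
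\item $\Xi^H$ is Harish-Chandra's function and $\CC(H)$ is the Harish-Chandra Schwartz space (\cite{W03}).
\item A \emph{family} is the set of representations induced from the unitary unramified twists of one discrete series of a Levi subgroup. Almost all of its members are irreducible, and it has finite positive Plancherel measure. Only finitely many families have nonzero vectors fixed by a given compact open subgroup (\cite{W03}).
\end{itemize}

\section{Reductive pairs}

\subsection{Estimates and stable points}

\begin{lem}\label{lem:weights}
The weights on $\Fm$ of a torus $T\subset H_{\overline F}$ are symmetric under $\alpha\mapsto-\alpha$ and span $X^*(T)\otimes\mathbb Q$.
\end{lem}
\begin{proof}
The weights on $\Fg$ and on $\Fh$ are symmetric, hence so are those on $\Fm$. The Lie algebra of the kernel of $H\to\GL(\Fm)$ is an ideal of $\Fh$ commuting with $\Fm$, hence an ideal of $\Fg$. By \eqref{eq:E} the kernel is finite.
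\end{proof}

\begin{lem}\label{lem:schwartz}
The matrix coefficients of a tempered representation of $G$ restrict to elements of $\CC(H)$.
\end{lem}
\begin{proof}
They are bounded by multiples of $\Xi^G$. Let $S$ be a maximal split torus of $H$. By the Cartan decomposition it suffices to estimate $\Xi^G$ on $S$. For $a\in S$ and an $H$-module $\Fv$, put $\rho_\Fv(a)=\frac12\sum_\alpha\max(\val\,\alpha(a),0)$, summed over the weights with multiplicity. By \cite[Lemme~II.1.1]{W03}, $\Xi^G(a)$ is at most $q^{-\rho_\Fg(a)}$ times a polynomial factor, and $\Xi^H(a)\gg q^{-\rho_\Fh(a)}$. By Lemma~\ref{lem:weights}, $\rho_\Fg-\rho_\Fh=\rho_\Fm$ dominates a norm on $X_*(S)$. So $\Xi^G/\Xi^H$ decays exponentially on $H$.
\end{proof}

Call $\xi\in\Fg^*$ \emph{stable} if its orbit map $H\to\Fg^*$ is a proper morphism. By the Hilbert-Mumford criterion, $\xi$ is stable unless $\lim_{t\to0}\lambda(t)\xi$ exists for some nontrivial cocharacter $\lambda$ of $H_{\overline F}$. The stable points form an open set on which $H$ acts properly.

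\begin{lem}\label{lem:stable}
Almost every point of a regular orbit $\CO\subset\Fg^*$ is stable.
\end{lem}
\begin{proof}
Identify $\Fg^*$ with $\Fg$ and work over $\overline F$. A point that is not stable lies in the parabolic subalgebra $\Fp=\Fl\oplus\Fu$ attached to some nontrivial $\lambda$. There are finitely many such $\Fp$ up to $H$-conjugacy. The Levi component of an element of $\CO\cap\Fp$ lies in one of finitely many fibers of $\Fl\to\Fl/\!/L$. Hence
$$\dim(\CO\cap\Fp)\leq\dim\Fu+\dim\Fl-\rk G=\dim\CO-\dim\Fu .$$
The set $\CO\cap\Fp$ is stable under the parabolic subgroup of $H$ defined by $\lambda$. So its $H$-saturation has dimension at most $\dim\CO-\dim\Fu+\dim(\Fu\cap\Fh)$. By Lemma~\ref{lem:weights} this is less than $\dim\CO$.
\end{proof}

The measure $\mathrm d\xi$ on $\CO/H$ is the measure on the stable part defined by
\begin{equation}\label{eq:quot}
\int_\CO\beta\ud\mu_\CO=\int_{\CO/H}\int_H\beta(h\xi)\ud h\ud\xi .
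\end{equation}

\subsection{Lattices on the building}\label{sec:lattices}

Let $\CB$ be the extended building of $H$. On $\Fh$ we take the Moy-Prasad filtrations (\cite{MP}, \cite{AD}). Landvogt's theorem (\cite[Theorem~2.2.1]{Lan}), applied to the graph $H\subset H\times\GL(\Fm)$, gives an equivariant toral map from $\CB$ to the space of norms on $\Fm$. We fix one. For $\Fv=\Fh$ or $\Fm$ we then have lattices $\Fv_{y,t+}$ with two properties.
\begin{enumerate}
\item[(a)] $\Ad(h)\Fv_{y,t+}=\Fv_{hy,t+}$ for $h\in H$.
\item[(b)] Let $\CA$ be the apartment of a maximal split torus $S\subset H$. Then $\Fv$ has a basis of $S$-eigenvectors $X_i$, of weights $\alpha_i$, and there are affine functions $a_i$ on $\CA$ with linear parts $\alpha_i$, such that for $y\in\CA$
$$\Fv_{y,t+}=\Big\{\sum x_iX_i:\ \val(x_i)+a_i(y)>t\ \text{ for all }i\Big\}.$$
\end{enumerate}

Cut each apartment along its walls and along the hyperplanes $a_i(y)\in\mathbb Z$ with $\alpha_i\ne0$. These hyperplanes do not depend on the bases and are permuted by $H$. So we obtain an $H$-invariant locally finite decomposition of $\CB$ into relatively open convex \emph{cells}. The cells are bounded by Lemma~\ref{lem:weights}. The stabilizer $H_\tau$ of a cell $\tau$ is compact and open, and there are finitely many orbits. Fix a set $\CR$ of representatives and put
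$$\epsilon_\tau=\frac{(-1)^{\dim\tau}}{\vol(H_\tau)}.$$
The sum $\sum_{\tau\in\CR}\epsilon_\tau$ does not change under subdivision, and it is Serre's constant $\chi_H$.

From now on $s\leq r$ are integers. We also allow $r=\infty$, with $L_y(s,\infty)=\Fh_{y,s+}$. By (b), $L_y(s,r)$ depends only on the cell containing $y$, and
\begin{equation}\label{eq:face}
L_\rho(s,r)\subset L_\tau(s,r)\quad\text{if $\rho$ is a face of $\tau$.}
\end{equation}

Since $\CR$ is finite, there is a constant $c$ such that for all $y$ and all $0\leq k\leq s\leq r$
$$[L_y(s-k,r),L_y(s-k,r)]\subset\varpi^{s-2k-c}L_y(s,r).$$
When $s-2k$ is large enough, the exponential converges on $L_y(s-k,r)$ and the right side lies in $p^2L_y(s,r)$. The Campbell-Hausdorff formula then has the following standard consequences (\cite[Chapter~9]{DDMS}, \cite{How}).
\begin{itemize}
\item $K_y(s,r)=\exp L_y(s,r)$ is a compact group, and $\exp$ preserves normalized Haar measures.
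\item $\exp$ induces an isomorphism $L_y(s-k,r)/L_y(s,r)\simeq K_y(s-k,r)/K_y(s,r)$.
\item If $L_y(s,r)$ is the direct sum of its intersections $L'$ and $L''$ with two subalgebras, then $K_y(s,r)=\exp L'\cdot\exp L''$.
\end{itemize}
We write $J_y(s)=K_y(s,\infty)\subset H$. We drop $s$ and $r$ from the notation when they are fixed, and we let $e_y$ be the normalized Haar measure of $K_y$.

\begin{lem}\label{lem:convex}
If $z$ lies on the geodesic $[o,y]$, then $L_z\subset L_y+L_o$. For $s$ large, $K_z=(K_z\cap K_y)(K_z\cap K_o)$.
\end{lem}
\begin{proof}
Choose an apartment containing $o$ and $y$. Let $\Fg'$ be the sum of the weight spaces with $\alpha(y-o)>0$, and $\Fg''$ the sum of the others. Both are subalgebras. By (b), $L_z=(L_z\cap\Fg')\oplus(L_z\cap\Fg'')$. The first summand lies in $L_y$ and the second in $L_o$.
\end{proof}

\subsection{Two Euler characteristics}

Fix $o\in\CB$. Let $\rho$ be a cell and $y\in\rho$. Let $\rho_o$ be the cell which the geodesic from $y$ to $o$ enters first; if $o\in\rho$, put $\rho_o=\rho$. In an apartment containing $o$ and $\rho$, the cell $\rho_o$ has the same position as $o$ relative to the hyperplanes through $\rho$, and the same position as $\rho$ relative to the others. So it does not depend on $y$. As $\rho$ is a face of $\rho_o$, the map $\rho\mapsto\rho_o$ has finite fibers.

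\begin{pro}\label{pro:euler}
Let $C$ be a finite union of fibers of $\rho\mapsto\rho_o$ which contains the cell of $o$. Then, for $s$ large,
$$\sum_{\rho\in C}(-1)^{\dim\rho}\,e_\rho e_o=e_o .$$
\end{pro}
\begin{proof}
Take $y\in\rho$ and $z\in\rho_o\cap[o,y]$. By \eqref{eq:face} and Lemma~\ref{lem:convex}, $K_z=K_y(K_z\cap K_o)$. Hence $e_{\rho_o}e_o=e_\rho e_o$. It remains to show that for each cell $\tau$
$$\sum_{\rho_o=\tau}(-1)^{\dim\rho}=\begin{cases}1&\text{if }o\in\tau,\\0&\text{otherwise.}\end{cases}$$
The sum is the additive Euler characteristic of the union $D$ of these cells $\rho$. If $o\in\tau$, then $D$ is the closed polytope $\overline\tau$. Otherwise, work in an apartment containing $o$ and $\tau$. Then $o\notin D$. A ray from $o$ that meets $\tau$ in an open interval $(a,b)$ meets $D$ in $(a,b]$, and the other rays miss $D$. A half-open interval has Euler characteristic $0$. By Fubini's theorem for the Euler characteristic of semialgebraic sets (\cite[Chapter~4]{vdD}), so does $D$.
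\end{proof}

The dual statement concerns the locally constant, compactly supported function
$$\beta_{s,r}=\sum_{\tau\in\CR}\epsilon_\tau\,\mathbf 1_{L_\tau(s,r)^\perp}$$
on $\Fg^*$, for $r<\infty$.

\begin{pro}\label{pro:dual}
Let $\xi\in\Fg^*$ be stable. Then $\int_H\beta_{s,r}(h\xi)\ud h$ equals $1$ if $\xi\in\bigcup_yL_y(s,r)^\perp$, and $0$ otherwise.
\end{pro}
\begin{proof}
Let $C_\xi=\{y\in\CB:\xi\in L_y^\perp\}$. This union of cells is closed by \eqref{eq:face} and convex by Lemma~\ref{lem:convex}. It has finitely many cells, because $\{h:h\xi\in L_\tau^\perp\}$ is compact for each $\tau\in\CR$. So $C_\xi$ is empty or contractible. The integral equals $\sum_{\rho\subset C_\xi}(-1)^{\dim\rho}$, which is its Euler characteristic.
\end{proof}

\section{Explicit tempered intertwining}

\subsection{The multiplicity as a trace}

Fix a tempered $\pi$ and large integers $s\leq r<\infty$. Put
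$$f_\tau(h)=\tr\big(\pi(h)\pi(e_\tau)\big),\qquad f_{s,r}=\sum_{\tau\in\CR}\epsilon_\tau f_\tau .$$
Thus $f_\tau(h)$ is the average of $\theta_\pi$ over $hK_\tau$. It is a finite sum of matrix coefficients, so it lies in $\CC(H)$ by Lemma~\ref{lem:schwartz}. It is bi-invariant under $J_\tau$.

\begin{thm}\label{thm:trace}
For every irreducible tempered $\sigma$,
$$m_{s,r}(\pi,\sigma)=\tr\overline\sigma(f_{s,r}).$$
This number vanishes unless $\sigma\in\Temp_s(H)$. If $\sigma\in\Temp_s(H)$, it increases to $m(\pi,\sigma)$ as $r\to\infty$.
\end{thm}
\begin{proof}
Let $\Pi=\pi\otimes\overline\sigma$, with the diagonal action of $H$. Write $[x]$ for the class of $x\in\Pi$ in the coinvariants $\Pi_H$. The dual of $\Pi_H$ is $\Hom_H(\pi,\sigma)$. So $m_{s,r}(\pi,\sigma)$ is the dimension of the image $M$ of $\pi_{s,r}\otimes\overline\sigma$ in $\Pi_H$. By Lemma~\ref{lem:schwartz}, the Ichino-Ikeda integral
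$$\CL(x,x')=\int_H\langle\Pi(h)x,x'\rangle\ud h$$
converges absolutely. It depends on $x$ only through $[x]$.

For $\tau\in\CR$, let $B_\tau$ be an orthonormal basis of the finite-dimensional space $\pi^{K_\tau}\otimes\overline\sigma^{J_\tau}$. Let $e_\tau$ act on $\Pi$ through the first factor. Since $J_\tau\subset K_\tau\cap H$, averaging $e_\tau x$ over $J_\tau$ gives the orthogonal projection of $x$ to this space. Hence $[e_\tau x]=\sum_{b\in B_\tau}\langle x,b\rangle[b]$. If $\rho=h^{-1}\tau$, then $e_\rho x=\Pi(h)^{-1}e_\tau\Pi(h)x$, and so
\begin{equation}\label{eq:cell}
[e_\rho x]=\frac1{\vol(H_\tau)}\sum_{b\in B_\tau}\Big(\int_{H_\tau h}\langle\Pi(h')x,b\rangle\ud h'\Big)[b].
\end{equation}

Now let $x\in\pi^{K_o}\otimes\overline\sigma$. Proposition~\ref{pro:euler} gives $[x]=\sum_{\rho\in C}(-1)^{\dim\rho}[e_\rho x]$ for an increasing sequence of finite sets $C$ that exhausts the cells. By \eqref{eq:cell}, all terms lie in the span of the finitely many classes $[b]$, and the full series converges absolutely there. In the limit,
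$$[x]=\sum_{\tau\in\CR}\epsilon_\tau\sum_{b\in B_\tau}\CL(x,b)\,[b].$$
By linearity this holds for all $[x]\in M$. Each $[b]$ lies in $M$. So $M$ is finite-dimensional, and its identity map is written as a sum of operators of rank at most one. Taking the trace gives
$$\dim M=\sum_{\tau\in\CR}\epsilon_\tau\sum_{b\in B_\tau}\CL(b,b)=\sum_{\tau\in\CR}\epsilon_\tau\tr\overline\sigma(f_\tau).$$

If $\sigma\notin\Temp_s(H)$, every $B_\tau$ is empty. Otherwise choose $y$ and a nonzero $w\in\overline\sigma^{J_y}$. Since $w$ generates $\overline\sigma$, the classes $[v\otimes w]$ with $v\in\pi^{J_y}$ span $\Pi_H$. The groups $K_y(s,r)$ decrease to $J_y$ as $r\to\infty$. So each such $v$ lies in $\pi_{s,r}$ for $r$ large.
\end{proof}

\begin{cor}\label{cor:const}
Membership in $\Temp_s(H)$ and the numbers $m_{s,r}(\pi,\sigma)$ and $m(\pi,\sigma)$ are constant on the irreducible members $\sigma$ of a family.
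\end{cor}
\begin{proof}
The restriction to a compact subgroup is constant in a family. The trace of $f_{s,r}$ is continuous on a family, and it is an integer by the theorem, so it is constant. For $m$, let $r\to\infty$ with $s$ large.
\end{proof}

\section{Spectral expansion for the distribution $J$}

\subsection{Leading terms}

Let $\Phi$ be a locally constant function on $(\Fh^*/\!/H)(F)$. Since $\CR$ is finite, there is $k\geq0$ such that for every $y$ the restriction of $\Phi$ to $\Fh^*_{y,0}$ is invariant under translation by $\Fh^*_{y,k}$. Let $s$ be large with respect to $k$. The characters of $J_y(s-k)/J_y(s)$ are
$$\psi_\eta(\exp X)=\psi(\eta(X)),\qquad\eta\in\Fh^*_{y,-s}/\Fh^*_{y,k-s},$$
and $\Phi(\varpi^s\eta)$ depends only on the coset $\eta$. Each $\sigma\in\Temp_s(H)$ contains at least one such character. The next argument is that of Howe, and of Moy and Prasad, for minimal $K$-types.

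\begin{lem}\label{lem:Phi}
Let $\sigma\in\Temp_s(H)$. The number $\Phi_s(\sigma)=\Phi(\varpi^s\eta)$ is the same for all pairs $(y,\eta)$ such that $\psi_\eta$ occurs in $\sigma|_{J_y(s-k)}$.
\end{lem}
\begin{proof}
Let $w$ and $w'$ be eigenvectors for $(y,\eta)$ and $(y',\eta')$. Choose $h$ with $\langle\sigma(h)w,w'\rangle\neq0$. Then $\psi_{h\eta}$ and $\psi_{\eta'}$ agree on $J_{hy}(s-k)\cap J_{y'}(s-k)$. So $h\eta-\eta'\in\Fh^*_{hy,k-s}+\Fh^*_{y',k-s}$, which says that the cosets $h\eta$ and $\eta'$ meet. Since $\Phi$ is $H$-invariant, the two values agree.
\end{proof}

\subsection{The expansion}

Let $e_{\tau,\eta}$ be the idempotent of the Hecke algebra of $H$ which projects onto the $\psi_\eta$-eigenspace of $J_\tau(s-k)$. Define
$$z_\tau=\sum_{\eta}\Phi(\varpi^s\eta)\,e_{\tau,\eta},\qquad J_{s,r}(\Phi)=\sum_{\tau\in\CR}\epsilon_\tau\tr\big(\pi(z_\tau)\pi(e_\tau)\big).$$

\begin{thm}\label{thm:spec}
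We have
$$J_{s,r}(\Phi)=\int_{\Temp_s(H)}\Phi_s(\sigma)\,m_{s,r}(\pi,\sigma)\ud\mu(\sigma).$$
\end{thm}
\begin{proof}
Put $\Phi_s(\sigma)=0$ outside $\Temp_s(H)$. By Lemma~\ref{lem:Phi}, $\sigma(z_\tau)$ is $\Phi_s(\sigma)$ times the projection onto $\sigma^{J_\tau}$. Consider the Schwartz function
$$f'_\tau(h)=\tr\big(\pi(h)\pi(z_\tau)\pi(e_\tau)\big)=\int_Hf_\tau(hj)z_\tau(j)\ud j .$$
Then $\overline\sigma(f'_\tau)$ is the product of $\overline\sigma(f_\tau)$ and the transpose of $\sigma(z_\tau)$. Since $f_\tau$ is $J_\tau$-invariant, $\overline\sigma(f'_\tau)=\Phi_s(\sigma)\overline\sigma(f_\tau)$. The Plancherel formula (\cite[Th\'eor\`eme~VIII.1.1]{W03}) gives
$$\tr\big(\pi(z_\tau)\pi(e_\tau)\big)=f'_\tau(1)=\int\Phi_s(\sigma)\tr\overline\sigma(f_\tau)\ud\mu(\sigma).$$
Multiply by $\epsilon_\tau$, sum over $\tau$ and apply Theorem~\ref{thm:trace}.
\end{proof}

\section{Geometric expansion and the Weyl law}\label{sec:geom}

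\subsection{The expansion}

\begin{thm}\label{thm:geom}
Let $\nu$ be any Kirillov measure for $\pi$ on $\omega$. There is $s_0=s_0(\omega,\Phi)$ such that for $r\geq s\geq s_0$
$$J_{s,r}(\Phi)=\int_{\Fg^*}\Phi(\varpi^s\xi|_\Fh)\,\beta_{s,r}(\xi)\ud\nu(\xi).$$
\end{thm}
\begin{proof}
Choose $s_0$ so that Section~\ref{sec:lattices} applies and $L'_\tau:=L_\tau(s-k,r)\subset\omega$ for all $\tau\in\CR$ and $r\geq s\geq s_0$. We have $\exp L'_\tau=J_\tau(s-k)K_\tau(s,r)$. Extend $\eta$ by zero on $\Fm$. Then $e_{\tau,\eta}e_\tau$ is the idempotent of the character $\exp X\mapsto\psi(\eta(X))$ of $\exp L'_\tau$. Its trace on $\pi$ is
$$\frac1{\vol(L'_\tau)}\int_{L'_\tau}\theta_\pi(\exp X)\psi(-\eta(X))\ud X=\nu\big(\eta+(L'_\tau)^\perp\big).$$
The cosets $\eta+(L'_\tau)^\perp$ partition $L_\tau(s,r)^\perp$, and on each of them $\Phi(\varpi^s\xi|_\Fh)=\Phi(\varpi^s\eta)$. Now sum over $\eta$ and $\tau$.
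\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:single}]
Let $\CO$ be regular. The function $\Phi(\varpi^s\xi|_\Fh)$ is $H$-invariant. By Lemma~\ref{lem:stable}, \eqref{eq:quot} and Proposition~\ref{pro:dual},
\begin{equation}\label{eq:regular}
\int\Phi(\varpi^s\xi|_\Fh)\beta_{s,r}(\xi)\ud\mu_\CO(\xi)=\int_{\CO_{s,r}/H}\Phi(\varpi^s\xi|_\Fh)\ud\xi .
\end{equation}
Comparing Theorems~\ref{thm:spec} and~\ref{thm:geom} gives Theorem~\ref{thm:main}. For the corollary take $\Phi=1$, let $r\to\infty$, and use monotone convergence on both sides.
\end{proof}

\subsection{The Weyl law}

Now take $\nu=\sum c_\CO(\pi)\mu_\CO$ with $\CO$ nilpotent. For $j\geq0$ define
$$P_{j,\Phi}(T)=\sum_\CO c_\CO(\pi)\,T^{\dim\CO/2}\int\Phi(\xi|_\Fh)\beta_{0,j}(\xi)\ud\mu_\CO(\xi).$$
This is a polynomial of degree at most $d=(\dim G-\rk G)/2$. We have $\beta_{s,s+j}(\xi)=\beta_{0,j}(\varpi^s\xi)$. For $s$ even, multiplication by $\varpi^{-s}$ preserves each nilpotent orbit $\CO$ and multiplies its volumes by $q^{s\dim\CO/2}$. The two expansions therefore give the following statement, which needs no finiteness hypothesis.

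\begin{cor}\label{cor:poly}
For all even $s\geq s_0(\pi,\Phi)$ and all $j\geq0$,
$$\int_{\Temp_s(H)}\Phi_s(\sigma)\,m_{s,s+j}(\pi,\sigma)\ud\mu(\sigma)=P_{j,\Phi}(q^s).$$
\end{cor}

By \eqref{eq:regular}, the coefficient of $T^d$ is $\sum c_\CO(\pi)\int_{\CO_{0,j}/H}\Phi(\xi|_\Fh)\ud\xi$, summed over the regular nilpotent orbits. So the rescaled spectrum of a generic $\pi$ is equidistributed for the Duistermaat-Heckman measure of these orbits, as in Heckman's theorem.

\begin{proof}[Proof of Theorem~\ref{thm:weyl}]
Write $P_j=P_{j,1}$. Choose $d+1$ distinct even integers $s_i\geq s_0$. Each $\Temp_{s_i}(H)$ meets finitely many families. By Corollary~\ref{cor:const} and the finiteness of the multiplicities, there is $j_0$ such that $m_{s_i,s_i+j}=m$ almost everywhere on $\Temp_{s_i}(H)$, for all $i$ and all $j\geq j_0$. The polynomials $P_j$ with $j\geq j_0$ thus agree at $d+1$ points, so they coincide. Call this polynomial $P_\pi$. For every even $s\geq s_0$, monotone convergence gives
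$$N_\pi(s)=\lim_{j\to\infty}P_j(q^s)=P_\pi(q^s).$$

For regular nilpotent $\CO$, the number $c_\CO(\pi)$ is a Whittaker multiplicity (\cite{Rod}, \cite{MW87}, \cite{Var}), hence nonnegative. The sets $\CO_{0,j}$ are open, nonempty, and increase to $\CO_0$. This proves (1).

The constant term of $P_j$ is $c_{\{0\}}(\pi)\beta_{0,j}(0)=c_{\{0\}}(\pi)\chi_H$. It remains to see that $c_{\{0\}}(\pi)\chi_G$ is the formal degree when $G$ has compact center and $\pi$ is square-integrable. This is known (see \cite{HC}, \cite{Rog}), and it also follows from the above with $H=G$. Indeed, the proof of Corollary~\ref{cor:poly} used \eqref{eq:E} only to know that cells are bounded and that the coefficients of $\pi$ lie in $\CC(H)$. Both facts hold in this case. The left side of the corollary, for $\Phi=1$ and $s$ large, is then the formal degree of $\pi$. So the polynomial is constant and equals $c_{\{0\}}(\pi)\chi_G$.
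\end{proof}

\section{An application to the Gan-Gross-Prasad triples}\label{sec:ggp}

Here the subgroup has a unipotent radical. We replace the spectral expansion by the multiplicity formula, and we apply Proposition~\ref{pro:dual} on a transversal slice.

\subsection{The multiplicity formula}

Let $(W,V)$ be as in Theorem~\ref{thm:ggp}, and put $G=\SO(V)$ and $H=\SO(W)$. Then \eqref{eq:E} holds and $H$ has compact center. Identify $\Fg$ with $\Fg^*$ by the trace form. Let $\Xi\in\mathfrak{so}(W^\perp)$ be regular nilpotent. Let $\gamma$ be one half of a Jacobson-Morozov cocharacter of $\SO(W^\perp)$ for $\Xi$, with $\Ad(\gamma(t))\Xi=t^{-1}\Xi$. Let $\Fn\subset\Fg$ be the sum of the positive weight spaces of $\gamma$, let $N=\exp\Fn$, and put $\psi_N(\exp Y)=\psi(\Xi(Y))$. Then $\dim\CO_W=2\dim N$, and
$$m_W(\pi,\sigma)=\dim\Hom_{H\ltimes N}(\pi,\sigma\otimes\psi_N)\leq1$$
by \cite{AGRS}, \cite{GGP}. We use three results of Waldspurger (\cite{W10}, \cite{W12a}) in the form of \cite[Sections~6 and~7]{Luo}.

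\begin{enumerate}
\item[(F1)] There is a subspace $\Fs\subset\Fn^\perp$, stable under $H$ and $\gamma$, such that conjugation gives an isomorphism $N\times\CS\simeq\Xi+\Fn^\perp$, where $\CS=\Xi+\Fs$. As an $H$-module, $\Fs=\Fh\oplus W\oplus F^n$. For $X=\Xi+(Y,w,u)$ we have $X|_\Fh=Y$. The coordinates of $u$ and the scalar products $\langle w,Y^iw\rangle$ are polynomials in the coefficients of the characteristic polynomials of $X$ and $Y$.

\item[(F2)] There is a linear form $m_\geom$ on the quasi-characters of $H\times G$ such that $m_W(\pi,\sigma)=m_\geom(\theta_{\overline\sigma}\otimes\theta_\pi)$ for tempered $\pi$ and $\sigma$. It depends only on the germs at the points $(x,x)$, with $x\in H$ compact.
\end{enumerate}

By (F1), $N$ acts freely on $\Xi+\Fn^\perp$, so the action map $G\times\CS\to\Fg^*$ is a submersion. A $G$-invariant Radon measure $\nu$ on $\Fg^*$ therefore has a reduction $\nu^\CS$ to $\CS$. It is obtained by restricting $\nu$ to the fiber $\Xi+\Fn^\perp$ of $\Fg^*\to\Fn^*$ and dividing by a Haar measure of $N$; on $\Fn^*$ one uses the dual measure. Let $\mathrm dX$ be the reduction of a Haar measure $\mathrm d\xi$ of $\Fg^*$. Let $\mathrm d\eta$ be the measure on $\Fh^*$ dual to $\mathrm dh$. The third result is the equality of the geometric and spectral expansions of the distribution $J^{\mathrm{Lie}}$ of \cite{Luo}.

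\begin{enumerate}
\item[(F3)] Let $\theta$ be a quasi-character of $H\times G$ supported in a small invariant neighborhood of $1$. Suppose that $\theta\circ\exp$ is the Fourier transform of $\kappa_H(\eta)\ud\eta\otimes\kappa(\xi)\ud\xi$, with $\kappa_H$ even. Then
$$m_\geom(\theta)=\int_{\CS/H}\kappa_H(X|_\Fh)\,\kappa(X)\ud X .$$
\end{enumerate}
Here the measure on $\CS/H$ is the quotient of $\mathrm dX$ by $\mathrm dh$, as in \eqref{eq:quot}. We also use that the Fourier transform preserves the quasi-characters which are compactly supported modulo conjugation (\cite[Proposition~4.1.1]{BP}), and that $\Fh^*_0$ is open and closed (\cite{AD}).

\subsection{Three lemmas}

Let $E_s=\int_{\Temp_s(H)}\theta_\sigma\ud\mu(\sigma)$, an invariant distribution on $H$. The first lemma is a form of the theorem of \cite{BKV}. We include the proof because $p$ is arbitrary.

\begin{lem}\label{lem:Es}
For $s$ large, $E_s$ is supported in the closure of $\bigcup_yJ_y(s)$, and $E_s\circ\exp$ is the Fourier transform of $\mathbf 1_{\Fh^*_{-s}}\ud\eta$.
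\end{lem}
\begin{proof}
Fix a lattice $\Lambda\subset\Fh^*$ and put $C_i=\{y:\varpi^i\Lambda\subset\Fh^*_{y,0}\}$. As in Proposition~\ref{pro:dual}, this is a closed convex union of cells. It has finitely many cells because $H$ has compact center. The $C_i$ exhaust $\CB$.

Take $r=\infty$, so that $e_\rho$ is the Haar measure of $J_\rho(s)$, and put $u_i=\sum_{\rho\subset C_i}(-1)^{\dim\rho}e_\rho$. For $o\in C_i$, the set $C_i$ is a union of fibers of $\rho\mapsto\rho_o$. So $u_ie_o=e_o$ by Proposition~\ref{pro:euler}. Hence the self-adjoint operator $u_i$ on $L^2(H)$ is the orthogonal projection onto $\sum_{y\in C_i}e_yL^2(H)$. These projections converge strongly to the spectral projection attached to $\Temp_s(H)$. By the Plancherel formula, $u_i\to E_s$ as distributions.

On the Lie algebra, $u_i\circ\exp$ is the Fourier transform of $\sum_{\rho\subset C_i}(-1)^{\dim\rho}\mathbf 1_{\Fh^*_{\rho,-s}}\ud\eta$. The value of this sum at $\eta$ is the Euler characteristic of the compact convex set $\{y\in C_i:\eta\in\Fh^*_{y,-s}\}$. It increases to $\mathbf 1_{\Fh^*_{-s}}(\eta)$.
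\end{proof}

Let $\Omega\subset\Fg^*$ be the set of elements whose characteristic polynomial has integral coefficients.

\begin{lem}\label{lem:phi0}
There is $\phi_0\in C_c^\infty(\CS)$ such that $\phi_0(\Xi)=\chi_H$ and
$$\int_H\phi_0(hX)\ud h=\mathbf 1_{\Fh^*_0}(X|_\Fh)\quad\text{for almost all }X\in\CS\cap\Omega .$$
\end{lem}
\begin{proof}
Let $A=\{Z\in\Fs:\ \Xi+Z\in\Omega,\ Z|_\Fh\in\Fh^*_0\}$, and fix a norm on $\Fs$ with values in $|F|$. We claim that $\inf_h\|hZ\|$ is bounded on $A$. If not, there are $Z_i\in A$ with $\|Z_i\|\to\infty$ and $\|hZ_i\|\geq\|Z_i\|/2$ for all $h\in H$. Rescale them linearly to norm $1$ and pass to a limit $Z=(Y,w,u)$. Then $\|hZ\|\geq1/2$ for all $h$.

By (F1), the coordinates of $u$, the products $\langle w,Y^iw\rangle$ and the coefficients of the characteristic polynomial of $Y$ are bounded on $A$. They are homogeneous, so those of positive degree vanish at $Z$. Thus $u=0$, $Y$ is nilpotent, and the vectors $Y^iw$ span a $Y$-stable isotropic subspace $U$. Since $Y$ is nilpotent on $U$ and on $U^\perp/U$, some cocharacter of $H$ defined over $F$ contracts both $Y$ and $w$ to $0$. This contradiction proves the claim.

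Hence $A\subset\bigcup_yL_y(j,j)^\perp$ for some $j$. Put
$$\phi_0(X)=\mathbf 1_{\Fh^*_0}(X|_\Fh)\,\beta_{j,j}(X-\Xi).$$
Then $\phi_0(\Xi)=\beta_{j,j}(0)=\chi_H$. For almost all $(Y,w,u)$ the vectors $w,Yw,Y^2w,\dots$ span $W$, and such a point is stable. So the integral formula follows from Proposition~\ref{pro:dual}.
\end{proof}

Let $F^\times$ act on $\CS$ by $t\cdot X=t\,\Ad(\gamma(t))X$. This action commutes with $H$ and contracts $\CS$ to $\Xi$ as $t\to0$. It multiplies $X|_\Fh$ by $t$. By (F1), its Jacobian is $|t|^{\dim G-\dim N}$.

\begin{lem}\label{lem:slice}
Let $\CO$ be nilpotent. Then $\mu_\CO^\CS=0$ unless $\overline\CO\supset\CO_W$. The measure $\mu_{\CO_W}^\CS$ is the unit mass at $\Xi$.
\end{lem}
\begin{proof}
The set $\CO\cap\CS$ is stable under $t\in F^{\times2}$. If it is nonempty, then $\Xi\in\overline\CO$. By transversality $\CO_W\cap\CS$ is discrete, and by contraction it equals $\{\Xi\}$. So $\CO_W\cap(\Xi+\Fn^\perp)=N\Xi$. Its tangent space $\Fn$ is Lagrangian in that of $\CO_W$. The self-dual measure on the latter is the product of dual measures on $\Fn$ and $\Fn^*$, so the reduced mass is $1$.
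\end{proof}

\subsection{The theorem}

\begin{proof}[Proof of Theorem~\ref{thm:ggp}]
Denote the left side by $N_\pi^W(s)$. On the compact elements of $H$, the character is constant in each family. So on this set $E_s$ is a finite linear combination of tempered characters. By Lemma~\ref{lem:Es} it is supported there, and hence it is a quasi-character. The set $\Temp_s(H)$ and the measure $\mu$ are stable under $\sigma\mapsto\overline\sigma$. So (F2) gives
$$N_\pi^W(s)=m_\geom(E_s\otimes\theta_\pi).$$

Choose a small open and closed invariant neighborhood $\omega$ of $0$ in $\Fg$, compact modulo conjugation, on which the local character expansion of $\pi$ holds. For $s$ large the support of $E_s$ lies in $\exp\omega$. By (F2) we may then replace $\theta_\pi$ by $\mathbf 1_{\exp\omega}\theta_\pi$. Write $\mathbf 1_\omega\cdot(\theta_\pi\circ\exp)$ as the Fourier transform of $\kappa(\xi)\ud\xi$. The function $\kappa$ is invariant, locally integrable and compactly supported modulo conjugation. So it is supported in $\varpi^{-s}\Omega$ for $s$ large. By (F3) and Lemmas~\ref{lem:Es} and~\ref{lem:phi0},
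$$N_\pi^W(s)=\int_{\CS/H}\mathbf 1_{\Fh^*_{-s}}(X|_\Fh)\,\kappa(X)\ud X=\int_\CS\kappa(X)\,\phi_0(\varpi^s\cdot X)\ud X .$$

Choose $\alpha\in C_c^\infty(G)$ of total integral $1$, and push $\alpha\otimes\phi_0$ forward along the submersion $G\times\CS\to\Fg^*$. This gives $\phi\in C_c^\infty(\Fg^*)$, independent of $\pi$, such that $\nu(\phi)=\nu^\CS(\phi_0)$ for every invariant Radon measure $\nu$. Changing variables first on $\CS$ and then on $\Fg^*$, we get
\begin{align*}
N_\pi^W(s)&=q^{s(\dim G-\dim N)}\int_\CS\kappa(\varpi^{-s}X)\,\phi_0(X)\ud X\\
&=q^{s(\dim G-\dim N)}\int_{\Fg^*}\kappa(\varpi^{-s}\xi)\,\phi(\xi)\ud\xi
=q^{-s\dim N}\int_{\Fg^*}\kappa(\xi)\,\phi(\varpi^s\xi)\ud\xi .
\end{align*}
For $s$ large the Fourier transform of $\xi\mapsto\phi(\varpi^s\xi)$ is supported in $\omega\cap(-\omega)$. In the last integral we may therefore replace $\kappa\ud\xi$ by $\sum c_\CO(\pi)\mu_\CO$. For $s$ even this gives
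$$N_\pi^W(s)=\sum_\CO c_\CO(\pi)\,\mu_\CO^\CS(\phi_0)\,q^{s(\dim\CO/2-\dim N)}.$$

Put $v_W(\CO)=\mu_\CO^\CS(\phi_0)$. By Lemma~\ref{lem:slice}, only the orbits with $\overline\CO\supset\CO_W$ contribute, and $v_W(\CO_W)=\phi_0(\Xi)=\chi_H$. Every other contributing orbit has dimension greater than $\dim\CO_W=2\dim N$. So the constant term is $\chi_H\,c_{\CO_W}(\pi)$.
\end{proof}

\begin{thebibliography}{DDMS}
\bibitem[AD]{AD} J. Adler and S. DeBacker, \emph{Some applications of Bruhat-Tits theory to harmonic analysis on the Lie algebra of a reductive $p$-adic group}, Michigan Math. J. 50 (2002).
\bibitem[AGRS]{AGRS} A. Aizenbud, D. Gourevitch, S. Rallis and G. Schiffmann, \emph{Multiplicity one theorems}, Ann. of Math. 172 (2010); for special orthogonal groups, J.-L. Waldspurger, \emph{Une variante d'un r\'esultat de Aizenbud, Gourevitch, Rallis et Schiffmann}, Ast\'erisque 346 (2012).
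\bibitem[BP]{BP} R. Beuzart-Plessis, \emph{A local trace formula for the Gan-Gross-Prasad conjecture for unitary groups: the archimedean case}, Ast\'erisque 418 (2020).
\bibitem[BKV]{BKV} R. Bezrukavnikov, D. Kazhdan and Y. Varshavsky, \emph{On the depth $r$ Bernstein projector}, Selecta Math. 22 (2016).
\bibitem[Che]{Che} C. Chen, \emph{The local Gan-Gross-Prasad conjecture for special orthogonal groups over archimedean fields}, arXiv:2102.11404.
\bibitem[CL]{CL} C. Chen and Z. Luo, \emph{The local Gross-Prasad conjecture over $\mathbb R$: epsilon dichotomy}, arXiv:2204.01212.
\bibitem[DDMS]{DDMS} J. Dixon, M. du Sautoy, A. Mann and D. Segal, \emph{Analytic pro-$p$ groups}, 2nd ed., Cambridge Univ. Press, 1999.
\bibitem[vdD]{vdD} L. van den Dries, \emph{Tame topology and o-minimal structures}, Cambridge Univ. Press, 1998.
\bibitem[DV]{DV} M. Duflo and M. Vergne, \emph{Kirillov's formula and Guillemin-Sternberg conjecture}, arXiv:1110.0987.
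\bibitem[GGP]{GGP} W. T. Gan, B. Gross and D. Prasad, \emph{Symplectic local root numbers, central critical $L$-values, and restriction problems in the representation theory of classical groups}, Ast\'erisque 346 (2012).
\bibitem[GS]{GS} V. Guillemin and S. Sternberg, \emph{Geometric quantization and multiplicities of group representations}, Invent. Math. 67 (1982).
\bibitem[Gur]{Gur} M. Gurevich, \emph{On local character expansions for principal series representations of general linear groups}, arXiv:2405.16872.
\bibitem[HC]{HC} Harish-Chandra, \emph{Admissible invariant distributions on reductive $p$-adic groups}, notes by S. DeBacker and P. Sally, Univ. Lecture Ser. 16, Amer. Math. Soc., 1999.
\bibitem[HO]{HO} B. Harris and Y. Oshima, \emph{On the asymptotic support of Plancherel measures for homogeneous spaces}, arXiv:2201.11293.
\bibitem[Hec]{Hec} G. Heckman, \emph{Projections of orbits and asymptotic behavior of multiplicities for compact connected Lie groups}, Invent. Math. 67 (1982).
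\bibitem[How]{How} R. Howe, \emph{Kirillov theory for compact $p$-adic groups}, Pacific J. Math. 73 (1977).
\bibitem[Lan]{Lan} E. Landvogt, \emph{Some functorial properties of the Bruhat-Tits building}, J. reine angew. Math. 518 (2000).
\bibitem[LS]{LS} E. Lapid and M. Shusterman, \emph{Supercuspidal, discrete, and elliptic densities for reductive groups over non-archimedean local fields}, arXiv:2611.09555.
\bibitem[Luo]{Luo} Z. Luo, \emph{A local trace formula for the local Gan-Gross-Prasad conjecture for special orthogonal groups}, arXiv preprint, 2020.
\bibitem[MS]{MS} R. Meyer and M. Solleveld, \emph{Resolutions for representations of reductive $p$-adic groups via their buildings}, J. reine angew. Math. 647 (2010).
\bibitem[MW87]{MW87} C. M\oe glin and J.-L. Waldspurger, \emph{Mod\`eles de Whittaker d\'eg\'en\'er\'es pour des groupes $p$-adiques}, Math. Z. 196 (1987).
\bibitem[MW12]{MW12} C. M\oe glin and J.-L. Waldspurger, \emph{La conjecture locale de Gross-Prasad pour les groupes sp\'eciaux orthogonaux: le cas g\'en\'eral}, Ast\'erisque 347 (2012).
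\bibitem[MP]{MP} A. Moy and G. Prasad, \emph{Unrefined minimal $K$-types for $p$-adic groups}, Invent. Math. 116 (1994).
\bibitem[Mur]{Mur} F. Murnaghan, \emph{Characters of supercuspidal representations of classical groups}, Ann. Sci. \'Ecole Norm. Sup. 29 (1996).
\bibitem[NV]{NV} P. Nelson and A. Venkatesh, \emph{The orbit method and analysis of automorphic forms}, Acta Math. 226 (2021).
\bibitem[Par]{Par} P.-E. Paradan, \emph{Quantization commutes with reduction in the non-compact setting: the case of holomorphic discrete series}, arXiv:1201.5451.
\bibitem[Rod]{Rod} F. Rodier, \emph{Mod\`ele de Whittaker et caract\`eres de repr\'esentations}, Lecture Notes in Math. 466 (1975).
\bibitem[Rog]{Rog} J. Rogawski, \emph{An application of the building to orbital integrals}, Compositio Math. 42 (1981).
\bibitem[SS]{SS} P. Schneider and U. Stuhler, \emph{Representation theory and sheaves on the Bruhat-Tits building}, Publ. Math. IH\'ES 85 (1997).
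\bibitem[Ser]{Ser} J.-P. Serre, \emph{Cohomologie des groupes discrets}, Ann. of Math. Studies 70 (1971).
\bibitem[Spi]{Spi} L. Spice, \emph{Explicit asymptotic expansions for tame supercuspidal characters}, arXiv:1701.02417.
\bibitem[Tun]{Tun} J. Tunnell, \emph{Local $\epsilon$-factors and characters of $\mathrm{GL}(2)$}, Amer. J. Math. 105 (1983).
\bibitem[Var]{Var} S. Varma, \emph{On a result of Moeglin and Waldspurger in residual characteristic $2$}, Math. Z. 277 (2014).
\bibitem[W03]{W03} J.-L. Waldspurger, \emph{La formule de Plancherel pour les groupes $p$-adiques (d'apr\`es Harish-Chandra)}, J. Inst. Math. Jussieu 2 (2003).
\bibitem[W10]{W10} J.-L. Waldspurger, \emph{Une formule int\'egrale reli\'ee \`a la conjecture locale de Gross-Prasad}, Compos. Math. 146 (2010).
\bibitem[W12a]{W12a} J.-L. Waldspurger, \emph{Une formule int\'egrale reli\'ee \`a la conjecture locale de Gross-Prasad, 2e partie: extension aux repr\'esentations temp\'er\'ees}, Ast\'erisque 346 (2012).
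\bibitem[W12b]{W12b} J.-L. Waldspurger, \emph{La conjecture locale de Gross-Prasad pour les repr\'esentations temp\'er\'ees des groupes sp\'eciaux orthogonaux}, Ast\'erisque 347 (2012).
\bibitem[Wan]{Wan} C. Wan, \emph{On a multiplicity formula for spherical varieties}, J. Eur. Math. Soc. 24 (2022).
\end{thebibliography}

\end{document}
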